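# A short proof of the Fernández–Lario–Rio theorem on octahedral representations and Q-curves of degree 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández, Lario and Rio characterized the octahedral mod 3 Galois representations that arise from Q-curves of degree 2, and described abelian varieties attached to them. We prove their full theorem by two hand computations. The first shows that a symmetric function of a 3-torsion point and its image under the 2-isogeny satisfies $3u^4+4u^3+1=t$. The second twists Hamilton's quaternions by the rotation group of the cube.

## 1. The theorem

### Notation

Let $G=\mathrm{Gal}(\overline{\mathbf Q}/\mathbf Q)$. All maps on $G$ are locally constant, and we write
$$\partial f(\sigma,\tau)=f(\sigma)f(\tau)f(\sigma\tau)^{-1}.$$
Fix a place of $\overline{\mathbf Q}$ above 3. It identifies $\overline{\mathbf F}_3^*$ with the roots of unity of order prime to 3, and $\mathbf F_9^*$ with $\langle\zeta_8\rangle$.

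For $a\in\mathbf Q^*$, let $\chi_a=(-1)^{e_a}$ be the character of $\mathbf Q(\sqrt a)$, with $e_a(\sigma)\in\{0,1\}$. For $n=3,5,7$, let $a_n$ be the product of the primes $p\equiv n\pmod 8$ dividing the squarefree part of $a$.

We write $\mathrm{Br}_2(\mathbf Q)=H^2(G,\pm1)$ additively. The quaternion class $(a,b)$ is represented by the cocycle $\chi_a(\sigma)^{e_b(\tau)}$. In $\mathrm{Br}(\mathbf Q)$ it is also represented by $a^{e_b(\sigma)e_b(\tau)}$. For a character $\varepsilon$, let $[\varepsilon]\in\mathrm{Br}_2(\mathbf Q)$ be the class of $\partial\gamma$, where $\gamma$ is any map with $\gamma^2=\varepsilon$.

### Q-curves

A *Q-curve of degree 2* is a non-CM elliptic curve $E$ over a quadratic field $k$, with a 2-isogeny $\mu:E'\to E$ over $\overline{\mathbf Q}$ from its conjugate. Its $j$-invariant is irrational, since $E$ has no endomorphism of degree 2. Put $\mu_\sigma=1$ for $\sigma\in G_k$ and $\mu_\sigma=\mu$ otherwise. A *splitting map* is a map $\alpha:G\to\overline{\mathbf Q}^*$ with
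$$\partial\alpha(\sigma,\tau)=\mu_\sigma\,{}^\sigma\!\mu_\tau\,\mu_{\sigma\tau}^{-1}\in\mathbf Q^*.$$
A splitting map times a character is again a splitting map.

Ribet [R, §6] attaches to $\alpha$ an abelian variety $A_\alpha/\mathbf Q$. Its algebra of $\mathbf Q$-endomorphisms is the field $\mathbf Q(\alpha)$ generated by the values of $\alpha$, and its dimension is $[\mathbf Q(\alpha):\mathbf Q]$. Its mod 3 representation $\rho_{E,\alpha}$ acts on $\overline{\mathbf F}_3\otimes E[3]$ by
$$1\otimes P\longmapsto \alpha(\sigma)^{-1}\otimes\mu_\sigma({}^\sigma P),$$
with $\alpha(\sigma)$ reduced at our place; see [ES] and [F, §2]. The projectivization $\bar\rho_E$ is the action of $P\mapsto\mu_\sigma({}^\sigma P)$ on the four subgroups of order 3.

We say that $\rho$ *arises from* $E$ if $\rho\simeq\rho_{E,\alpha}$ for some $\alpha$. All the varieties $A_\alpha$ belonging to $E$ are then said to be *attached to* $\bar\rho$.

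### Octahedral representations

Let $\rho:G\to\mathrm{GL}_2(\overline{\mathbf F}_3)$ be *octahedral*: the fixed field $K$ of its projectivization $\bar\rho$ has Galois group $S_4$. Let $K_1\subset K$ be a quartic subfield and $d$ its discriminant. The field $K_1$ is *principal* if $K$ is the splitting field of a rational polynomial $X^4+BX+C$.

After conjugation, $\bar\rho(G)=\mathrm{PGL}_2(\mathbf F_3)$; see (A) below. The group $8S_4^-$ is the central extension $\mathbf F_9^*\,\mathrm{GL}_2(\mathbf F_3)$ of this image.

Let $b,r\in\mathbf Q^*$ with $(-1,b)=0$. The embedding problem $8S_4^-\to\mathrm{Gal}(K/\mathbf Q)$ is *solvable with type* $[b,r]$ if $\bar\rho$ lifts to a surjection $G\to 8S_4^-$ whose determinant $\varepsilon$ satisfies $[\varepsilon]=(2,b)+(-1,r)$. In [FLR, Remark 3.3] this condition is expressed as
$$w+(-2,d)=(2,b)+(-1,r),\tag{1}$$
where $w$ is the Witt invariant of $\mathrm{Tr}_{K_1/\mathbf Q}(x^2)$. Our proof also shows that the two formulations agree.

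**Theorem** ([FLR, Theorem 6.2]). *Suppose that $K$ does not contain the cube roots of unity. The following are equivalent.*

*(i) $\rho$ arises from a Q-curve of degree 2.*

*(ii) $K_1$ is principal.*

*(iii) The embedding problem $8S_4^-\to\mathrm{Gal}(K/\mathbf Q)$ is solvable with type $[d_5,-d_3]$.*

*In this case $\rho$ arises from infinitely many Q-curves of degree 2, pairwise non-isomorphic over $\overline{\mathbf Q}$ and all defined over $k=\mathbf Q(\sqrt{-3d})$. There is an abelian variety of dimension 4 attached to $\bar\rho$ with $\mathbf Q$-endomorphism algebra $\mathbf Q(\sqrt2,\sqrt{-2})$. For $m=-2,-1,2$, if $m$ is a norm from $k$, there is also an attached abelian surface with $\mathbf Q$-endomorphism algebra $\mathbf Q(\sqrt m)$.*

In [FLR], $\rho$ takes values in $\mathrm{GL}_2(\mathbf F_9)$. That restriction plays no role.

### Previous work and what is new

The only proof of the full theorem that I know is the original one. Fernández [F] later interpreted (i) through rational points on a twisted modular curve. The analogue for $d=-3$ and elliptic curves over $\mathbf Q$ is due to Lario and Rio [LR]. It was revisited with modular units in [FL], and extended to smaller images with Tschirnhaus transformations in [GL].

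The contribution of this paper is a simpler proof, with the following replacements.

| Part | Ingredients in [FLR] | Here |
|---|---|---|
| (i) ⇔ (ii), infinitely many curves | A Hauptmodul for $X^*(2)$, the 3-division polynomial, three Tschirnhaus transformations | The sum and difference of two quadratic equations (Lemma 2) |
| (ii) ⇔ (iii) | Tate's lifting theorem, the Serre–Vila formula, Quer's theory of liftings [Q1], a partly computer-assisted classification of subgroups of $\mathrm{GL}_2(\mathbf F_9)$ | One twist of Hamilton's quaternions (Lemma 3) |
| Abelian varieties | Tate's theorem $H^2(G,\overline{\mathbf Q}^*)=0$ for the trivial action, Quer's sign formula and decomposition of Weil restrictions [Q2] | The action of the isogeny on $dx/y$, and Lemma 3 again |

We use none of the ingredients in the middle column as an input. Apart from Ribet's construction, which is needed to state the theorem, we use only textbook facts about elliptic curves, quaternion algebras and Galois theory.

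Several ideas are borrowed. The curves $E_s$ below form a well-known family; compare [H] and [E]. The parameter $t$ is that of [FLR], and our polynomial $f_t(U)$ is their $g_t(X)$, up to a factor, under $X=(1-t)/U$. Lemma 3 is the quartic case of Serre's formula [S]. Its proof is the Clifford algebra argument (compare [Fr]) reduced to quaternions. Lemma 4 is classical. Describing splitting maps by their squares comes from [R] and [Q2], and the final twist in Step 4 is as in [FLR].

## 2. Four elementary remarks

**(A)** *Any two embeddings $S_4\to\mathrm{PGL}_2(\overline{\mathbf F}_3)$ are conjugate.*

In a suitable coordinate, two distinct commuting involutions are $z\mapsto-z$ and $z\mapsto1/z$. So we may assume that the normal Klein subgroup maps to $V=\{z\mapsto\pm z^{\pm1}\}$. Since $V$ is its own centralizer, its normalizer has order at most 24, and therefore equals the image of $S_4$. Finally, every automorphism of $S_4$ is inner.

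**(B)** *A cocycle with values $\pm1$ has class $[\varepsilon]$ if and only if it equals $\partial\gamma$ for some $\gamma$ with $\gamma^2=\varepsilon$.*

Indeed, changing the signs of $\gamma$ changes $\partial\gamma$ by an arbitrary coboundary.

**(C)** *For any scalar- or matrix-valued map $f$ on $G$, there is a character $\psi$ of order 8 such that $\psi f$ has image $\langle\zeta_8\rangle f(G)$.*

If $f$ factors through $\mathrm{Gal}(M/\mathbf Q)$, take $\psi$ of prime conductor $\ell\equiv1\pmod 8$, with $\ell$ unramified in $M$. Then $\psi(G_M)=\langle\zeta_8\rangle$.

**(D)** *For $a\in\mathbf Q^*$ we have $(-1,a_5)=0$ and $(2,a)=(2,a_5)+(-1,a_3)$.*

This follows by bilinearity from the standard values of the symbols. We have $(2,-1)=(2,2)=0$. For a prime $p$, we have $(-1,p)=0$ if $p\equiv1\pmod4$, $(2,p)=0$ if $p\equiv\pm1\pmod 8$, and $(-2,p)=0$ if $p\equiv3\pmod 8$.

## 3. The 3-torsion of a Q-curve of degree 2

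Recall the 2-isogeny
$$y^2=x(x^2+ax+b)\ \longrightarrow\ Y^2=X(X^2-2aX+a^2-4b),\tag{2}$$
given by $X=y^2/x^2$ and $Y=y(1-b/x^2)$. It satisfies $dX/Y=dx/y$. Its kernel and the kernel of its dual are generated by the points $(0,0)$.

Let $t\in\mathbf Q$ be a nonsquare and let $s^2=t$. Define
$$E_s:\ y^2=x\bigl(x^2+4x+2(1+s)\bigr).$$
Its conjugate is $E_{-s}$. Fix $\lambda=\sqrt{-2}$. Substituting $X=\lambda^2x'$ and $Y=\lambda^3y'$ in (2) gives a 2-isogeny $\phi_s:E_s\to E_{-s}$ with
$$x'=-\frac{x^2+4x+2(1+s)}{2x},\qquad \frac{dx'}{y'}=\lambda\,\frac{dx}{y}.\tag{3}$$
The action on differentials shows that $\phi_{-s}\phi_s=-2$. We take $\mu=\phi_{-s}$ and define $\mu_\sigma$ as before, whether or not $E_s$ has CM.

**Lemma 1.** *Every Q-curve $E$ of degree 2 is isomorphic over $\overline{\mathbf Q}$ to some $E_s$, and then $\bar\rho_E\simeq\bar\rho_{E_s}$. Each isomorphism class contains only finitely many $E_s$.*

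*Proof.* A curve with a subgroup of order 2 has a model as on the left of (2), unique up to $(a,b)\mapsto(\nu a,\nu^2b)$. So the pair is classified by $h=4b/a^2$, where $a=0$ occurs only for CM curves. By (2), passing to the dual isogeny replaces $h$ by $1-h$. For $E_s$ we have $h=(1+s)/2$. The last assertion follows, since a curve has three subgroups of order 2.

Now let $h$ belong to the 2-isogeny $E\to E'$, where $E$ is defined over the quadratic field $k$. As $E$ has no CM, the 2-isogenies in each direction are unique up to sign. Hence $\sigma h=h$ for $\sigma\in G_k$, and $\sigma h=1-h$ otherwise. Also $h\ne1-h$, because $E\not\simeq E'$. Thus $s=2h-1$ generates $k$ and has rational square, and $E\simeq E_s$. The isomorphism matches the maps $\mu_\sigma$ up to sign, so it matches the projective representations. ∎

**Lemma 2.** *For $P\in E_s$ of order 3, put*
$$u(P)=1+\tfrac12\bigl(x(P)+x(\phi_sP)\bigr).$$
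*Then $u$ induces a bijection from the four subgroups of order 3 to the roots of*
$$f_t(U)=3U^4+4U^3+1-t,$$
*and $u(\mu_\sigma({}^\sigma P))=\sigma(u(P))$ for all $\sigma\in G$. In particular, the fixed field of $\bar\rho_{E_s}$ is the splitting field of $f_t$.*

*Proof.* Put $P'=\phi_sP$, $x=x(P)$ and $x'=x(P')$. Since $\phi_{-s}P'=-2P=P$, formula (3) applies in both directions:
$$x^2+4x+2(1+s)=-2xx',\qquad x'^2+4x'+2(1-s)=-2xx'.$$
Write $x=u-1+v$ and $x'=u-1-v$. The difference and the sum of the two equations become
$$(u+1)v=-s,\qquad v^2=3u^2-2u+1.$$
Therefore
$$t=(u+1)^2(3u^2-2u+1)=3u^4+4u^3+1.$$
Moreover $u\neq-1$, and $u$ determines $x=u-1-s/(u+1)$, hence $\pm P$. So the four subgroups give four distinct roots.

Replacing $P$ by $\mu_\sigma({}^\sigma P)$ replaces $(x,x')$ by $(\sigma x,\sigma x')$ if $\sigma s=s$, and by $(\sigma x',\sigma x)$ if $\sigma s=-s$. In both cases $u$ becomes $\sigma u$. ∎

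## 4. Quartic fields and quaternions

Let $H$ be Hamilton's quaternion algebra over $\mathbf Q$, of class $(-1,-1)$. The vectors
$$v_1=\mathbf i+\mathbf j+\mathbf k,\quad v_2=\mathbf i-\mathbf j-\mathbf k,\quad v_3=-\mathbf i+\mathbf j-\mathbf k,\quad v_4=-\mathbf i-\mathbf j+\mathbf k$$
span the four diagonals of a cube. Its rotation group is $S_4$, where $g$ acts by $v_n\mapsto\mathrm{sgn}(g)v_{g(n)}$.

Each rotation is conjugation by a real quaternion $q_g$ of norm 1, unique up to sign. The elements $\pm q_g$ form the binary octahedral group. For even $g$ they are $\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k$ and $\frac12(\pm1\pm\mathbf i\pm\mathbf j\pm\mathbf k)$. For odd $g$ they have two coordinates $\pm1/\sqrt2$ and two coordinates 0.

Let $L$ be any quartic field, with discriminant $d$ and embeddings $\iota_1,\dots,\iota_4$. Each $\sigma\in G$ induces a permutation $g$ of the embeddings, of sign $\chi_d(\sigma)$. Put $q_\sigma=q_g$. Then $\partial q$ has values $\pm1$; call its class $\delta_L\in\mathrm{Br}_2(\mathbf Q)$.

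Let $L_0$ be the trace-zero subspace of $L$. Diagonalize the nondegenerate form $\mathrm{Tr}(\beta^2)$ on $L_0$ as $\langle a,a',a''\rangle$.

**Lemma 3.** *We have*
$$\delta_L=(-da,-da')+(2,d)+(-1,-1).$$
*The term $(-da,-da')$ vanishes if and only if $\mathrm{Tr}(\beta^2)=0$ for some nonzero $\beta\in L_0$.*

*Proof.* The quaternions $p_\sigma=\sqrt2^{\,e_d(\sigma)}q_\sigma$ lie in $H$, and
$$\partial p(\sigma,\tau)=2^{e_d(\sigma)e_d(\tau)}\,\partial q(\sigma,\tau).$$
So $h\mapsto p_\sigma\,{}^\sigma h\,p_\sigma^{-1}$ is a semilinear action of $G$ on $H\otimes\overline{\mathbf Q}$. By Galois descent, its fixed ring $D$ is a quaternion algebra over $\mathbf Q$. We compute its class in two ways.

First, identify $H\otimes\overline{\mathbf Q}$ with $\mathrm{End}(\overline{\mathbf Q}^2)$. The untwisted action $h\mapsto{}^\sigma h$ is conjugation by $\sigma$-semilinear maps $T_\sigma$ of $\overline{\mathbf Q}^2$. The scalar cocycle $\partial T$ is the usual cocycle representing $[H]$. The twisted action is conjugation by $p_\sigma T_\sigma$. Since the $T_\sigma$ commute with $H$, we have $\partial(pT)=\partial p\,\partial T$. Hence
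$$[D]=(2,d)+\delta_L+(-1,-1).$$

Second, for $\beta\in L_0$ put
$$\Phi(\beta)=\sqrt d\,\sum_{n=1}^4\iota_n(\beta)\,v_n .$$
The twisted action permutes the summands, and the signs coming from $\sqrt d$ and from the $v_n$ cancel. So $\Phi(\beta)$ is a pure quaternion of $D$. The inner product $v_m\cdot v_n$ is 3 if $m=n$ and $-1$ otherwise. Therefore $\Phi(\beta)$ has norm
$$d\bigl(4\,\mathrm{Tr}(\beta^2)-\mathrm{Tr}(\beta)^2\bigr)=4d\,\mathrm{Tr}(\beta^2).$$
This form is nondegenerate of rank 3, so $\Phi$ identifies $L_0$ with the pure quaternions of $D$. The first two vectors of the diagonal basis give anticommuting elements with squares $-4da$ and $-4da'$. Thus $[D]=(-da,-da')$.

Finally, a quaternion algebra splits if and only if it has a nonzero pure quaternion of norm 0. ∎

The same lemma supplies all the characters we need. Let $b,r\in\mathbf Q^*$ with $(-1,b)=0$, and write $b=x^2+y^2$ with $x,y\in\mathbf Q$. If $b$ is a square, a *character of type* $[b,r]$ means $\chi_r$. Otherwise it means a character of order 4 cutting out the cyclic quartic field $\mathbf Q(\theta)$, where $\theta^2=r(b+x\sqrt b)$. In both cases its square is $\chi_b$.

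**Lemma 4.** *A character $\varepsilon$ of type $[b,r]$ has $[\varepsilon]=(2,b)+(-1,r)$.*

*Proof.* If $b$ is a square, take $\gamma=\sqrt{-1}^{\,e_r}$. Then $\partial\gamma=(-1)^{e_r(\sigma)e_r(\tau)}$, which has class $(-1,r)$.

Otherwise take $L=\mathbf Q(\theta)$. The image of $G$ in $S_4$ is generated by a 4-cycle, so $d=b$ modulo squares. The inverse image of this subgroup in the binary octahedral group is cyclic of order 8, being conjugate to $\langle(1+\mathbf i)/\sqrt2\rangle$. Hence $\delta_L=[\varepsilon]$.

The elements $\sqrt b$, $\theta$ and $ry\sqrt b/\theta$ form an orthogonal basis of $L_0$, with $a=4b$ and $a'=4rb$. Lemma 3 gives
$$[\varepsilon]=(-1,-r)+(2,b)+(-1,-1)=(2,b)+(-1,r).\qquad∎$$

## 5. Proof of the theorem

Take $L=K_1$. It has no quadratic subfield, so every nonzero $\beta\in L_0$ generates it. Also, all quartic subfields of $K$ are conjugate. By Newton's identities, (ii) therefore says that the smooth conic
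$$\mathcal C:\ \mathrm{Tr}(\beta^2)=0\quad\text{in }\mathbf P(L_0)$$
has a rational point. By Lemma 3 and (D),
$$\text{(ii)}\iff\delta_L=(2,d)+(-1,-1)\iff\delta_L=(2,d_5)+(-1,-d_3).\tag{4}$$

### Step 1: (ii) ⇔ (iii)

Reduce the quaternions $q_g$ at our place above 3. Over $\overline{\mathbf F}_3$ the quaternions form a matrix algebra, and the norm becomes the determinant. Nonzero coordinates of $q_g$ stay nonzero, so $q_g$ becomes a scalar only for $g=1$. We obtain an embedding $S_4\to\mathrm{PGL}_2(\overline{\mathbf F}_3)$. By (A), we may assume that $q_\sigma$ reduces to a matrix of determinant 1 above $\bar\rho(\sigma)$.

Every lifting of $\bar\rho$ thus has the form $\sigma\mapsto\gamma(\sigma)q_\sigma$ with $\gamma(\sigma)$ scalar. Such a map is a homomorphism exactly when $\partial\gamma=\partial q$, and its determinant is $\gamma^2$. By (B),
$$\bar\rho\text{ has a lifting with determinant }\varepsilon\iff[\varepsilon]=\delta_L.\tag{5}$$
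The lifting takes values in $\mathbf F_9^*\,\mathrm{GL}_2(\mathbf F_3)=8S_4^-$ exactly when $\varepsilon^4=1$. In that case (C) gives a twist that is onto $8S_4^-$. Twisting multiplies $\varepsilon$ by the square of a character, so it preserves $[\varepsilon]$.

By (5) and Lemma 4, the embedding problem is solvable with type $[b,r]$ if and only if
$$\delta_L=(2,b)+(-1,r).\tag{6}$$
Together with (4), this proves (ii) ⇔ (iii).

To compare (6) with (1), note that $w=(a,a')+(aa',a'')$, and that $d=aa'a''$ modulo squares. Hence
$$(-da,-da')=(-d,-d)+(-d,aa')+(a,a')=(-1,-d)+w.$$
Lemma 3 then reads $\delta_L=w+(-2,d)$, so (1) and (6) are the same equation.

### Step 2: (i) ⇒ (ii)

By Lemmas 1 and 2, $K$ is the splitting field of some $f_t$. The reciprocals of the roots of $f_t$ are the roots of $(1-t)X^4+4X+3$. So $K_1$ is principal.

### Step 3: the curves

Assume (ii) from now on. Let $\beta$ represent a rational point of $\mathcal C$, and let $X^4+BX+C$ be its minimal polynomial. Then $BC\ne0$, since the Galois group is $S_4$. Substituting $\beta=4C/(3Bu)$ gives $f_t(u)=0$, where
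$$t=1-\frac{256C^3}{27B^4}=-\frac{\mathrm{disc}(X^4+BX+C)}{27B^4}.$$
Thus $t=-3d$ modulo squares. It is a nonsquare, because $\sqrt d\in K$ and $\sqrt{-3}\notin K$. So $E_s$, with $s=\sqrt t$, is defined over $k=\mathbf Q(\sqrt{-3d})$. By Lemma 2 the fixed field of $\bar\rho_{E_s}$ is $K$, and by (A) we get $\bar\rho_{E_s}\simeq\bar\rho$.

The curve $E_s$ has no CM. Otherwise a subgroup of index at most 2 in $G_k$ would act on $E_s[3]$ through an abelian group. But $\bar\rho(G_k)$ contains $A_4$, which has no abelian subgroup of index at most 2.

A smooth conic with one rational point has infinitely many. A given $t$ comes from at most four points of $\mathcal C$, because $\beta$ is a rational multiple of the reciprocal of a root of $f_t$. So we obtain infinitely many $t$, and by Lemma 1 infinitely many isomorphism classes of curves.

### Step 4: the abelian varieties, and (ii) ⇒ (i)

Fix any curve $E_s$ from Step 3 and put $e=e_t$. By (3), $\mu_\sigma$ multiplies $dx/y$ by $\lambda^{e(\sigma)}$. Hence
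$$\mu_\sigma\,{}^\sigma\!\mu_\tau\,\mu_{\sigma\tau}^{-1}
=\lambda^{e(\sigma)}\,(\sigma\lambda)^{e(\tau)}\,\lambda^{-e(\sigma\tau)}
=\chi_{-2t}(\sigma)^{e(\tau)}\cdot2^{e(\sigma)e(\tau)}.$$
The first factor on the right has class $(-2t,t)=(2,t)$. The second is $\partial(\sqrt2^{\,e})$. By (B), every character $\varepsilon$ with $[\varepsilon]=(2,t)$ therefore gives a splitting map $\alpha$ with
$$\alpha^2=2^{e}\varepsilon.$$

Recall that $m$ is a norm from $k$ exactly when $(m,t)=0$. By Lemma 4 and (D), each character in the following table satisfies $[\varepsilon]=(2,t)$.

| Hypothesis | $\varepsilon$ | $\alpha$ on $G_k$ | $\alpha$ off $G_k$ | $\mathbf Q(\alpha)$ |
|---|---|---|---|---|
| $(2,t)=0$ | $1$ | $\pm1$ | $\pm\sqrt2$ | $\mathbf Q(\sqrt2)$ |
| $(-2,t)=0$ | $\chi_t$ | $\pm1$ | $\pm\sqrt{-2}$ | $\mathbf Q(\sqrt{-2})$ |
| $(-1,t)=0$ | type $[t,1]$ | $\pm1,\pm i$ | $\pm1\pm i$ | $\mathbf Q(i)$ |
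| none | type $[t_5,t_3]$ | in $\langle\zeta_8\rangle$ | in $\sqrt2\,\langle\zeta_8\rangle$ | contained in $\mathbf Q(\zeta_8)$ |

In the last row, multiply $\alpha$ by a character as in (C). Then $\mathbf Q(\alpha)$ is all of $\mathbf Q(\zeta_8)=\mathbf Q(\sqrt2,\sqrt{-2})$. The varieties $A_\alpha$ thus have the required endomorphism algebras and dimensions.

In particular, a splitting map $\alpha$ always exists. Since $\rho$ and $\rho_{E_s,\alpha}$ have conjugate projectivizations, there is a character $\psi$ with
$$\rho\simeq\psi\otimes\rho_{E_s,\alpha}=\rho_{E_s,\,\alpha\psi^{-1}}.$$
So $\rho$ arises from every curve constructed in Step 3. This completes the proof. ∎

## 6. Complement

The summary statement [FLR, Theorem 6.1] contains three further assertions. They are not needed above, but they follow quickly.

**The determinants of the liftings.** The liftings of $\bar\rho$ to $\mathrm{GL}_2(\mathbf F_9)$ are those whose determinant satisfies $\varepsilon^4=1$. By the standard form of cyclic quartic fields, every such character has some type $[b,r]$. Comparing local symbols at the odd primes and at infinity shows that $(2,b)+(-1,r)=(2,d_5)+(-1,-d_3)$ exactly when
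$$b_5=d_5,\qquad r<0,\qquad r_3=d_3,\qquad r_7=1.$$
By (4), (5) and Lemma 4, $K_1$ is principal if and only if the determinants of these liftings are exactly the characters of these types.

**Their images.** The image of any lifting has commutator subgroup $\mathrm{SL}_2(\mathbf F_3)$, since scalars do not affect commutators. This subgroup is the kernel of $(\det,\mathrm{sgn})$ on $8S_4^-$. So the image of a lifting to $\mathrm{GL}_2(\mathbf F_9)$ is determined by the pair $(\varepsilon,\chi_d)$. For principal $K_1$, the set of subgroups of $8S_4^-$ that occur as images therefore depends only on $d$.

**Restriction to $G_k$.** Suppose that $E/k$ is a Q-curve of degree 2, and that $\bar\rho_E$ and $\bar\rho$, viewed as maps to $\mathrm{PGL}_2(\mathbf F_3)$, agree on $G_k$. For $\sigma\in G$, the elements $\bar\rho_E(\sigma)$ and $\bar\rho(\sigma)$ induce the same conjugation on $\bar\rho(G_k)\supseteq A_4$. The centralizer of $A_4$ in $S_4$ is trivial, so $\bar\rho_E=\bar\rho$. By Steps 2 and 3, such a curve exists if and only if $K_1$ is principal.
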